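\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Sierksma's bound near the clustered configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tverberg partitions, Sierksma's conjecture, mapping degree, Tukey depth}
\subjclass[2020]{Primary 52A35; Secondary 52C35, 55M25}

\begin{abstract}
Sierksma conjectured that $(r-1)(d+1)+1$ points in $\R^d$ have at least $(r-1)!^d$ Tverberg partitions into $r$ parts. The bound is attained by $d+1$ clusters surrounding one point. We prove it exactly for two families of sets containing this example. In the plane the central point may be replaced by any generic set of up to about $r^{1/6}$ points. In every dimension the clusters may be replaced by any set that is extremal for the centerpoint theorem, and the remaining point may lie anywhere. Neither result requires $r$ to be a prime power. The full conjecture is not settled here.
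\end{abstract}

\maketitle

\section{Introduction}

Let $X$ consist of $(r-1)(d+1)+1$ labeled points in $\R^d$, where $r\ge2$. A \emph{Tverberg partition} of $X$ is an unordered partition into $r$ parts whose convex hulls have a common point. Write $T(X)$ for their number. Tverberg \cite{T} proved that $T(X)\ge1$, and in 1979 Sierksma \cite{Si} conjectured that
\begin{equation}\label{e:S}
T(X)\ge (r-1)!^{\,d}.
\end{equation}
Equality holds if $r-1$ points lie near each vertex of a simplex and one lies at its center. Further examples with equality are due to White \cite{W} and to Bukh, Loh and Nivasch \cite{BLN}.

Weaker general bounds were obtained by Vu\v ci\'c and \v Zivaljevi\'c \cite{VZ} for prime $r$ and by Hell \cite{H1} for prime powers. See \cite{BB} for other $r$, and \cite{As} for bounds with the predicted logarithmic growth. The exact inequality is known for seven points in the plane \cite{H2,So}, which is listed in \cite{BB} as the only nontrivial confirmed case. Gaubert and Meunier \cite{GM} proved its analog for max-plus convexity.

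We do not prove \eqref{e:S} in general. Our aim is to decide it near the extremal example, where $T(X)$ can be so close to $(r-1)!^d$ that an asymptotic estimate gives no answer. Fix unit vectors $u_1,u_2,u_3\in\R^2$ with sum zero. Up to a linear map and scaling, these are any three vectors that positively span the plane. The word \emph{generic} below excludes finitely many incidences of lines (Definition~\ref{D:generic}).

\begin{Th}\label{T:main}
Let $M$ be a generic set of $3t+1$ points in the plane, $t\ge1$. There is $\e>0$ with the following property. Let $K\ge10t^6$, and for $i=1,2,3$ let $C_i$ be any set of $K$ points $y$ with
$$|y|>1/\e,\qquad \big|\,y/|y|-u_i\big|<\e.$$
Put $X=M\cup C_1\cup C_2\cup C_3$ and $r=K+t+1$. Then
$$T(X)\ge(r-1)!^{\,2}.$$
If equality holds, then for some $v\in M$ no point of the plane has depth at least $r$ with respect to $X\setminus\{v\}$.
\end{Th}

Here the \emph{depth} of $z$ with respect to $Y$ is the least number of points of $Y$ in a closed halfspace containing $z$. Any $(r-1)(d+1)$ points have a point of depth at least $r-1$. So the last condition says that $X\setminus\{v\}$ is extremal for the centerpoint theorem. This condition implies \eqref{e:S} in every dimension.

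\begin{Th}\label{T:depth}
Let $Y$ consist of $(r-1)(d+1)$ points in $\R^d$, and suppose that no point has depth at least $r$ with respect to $Y$. Then
$$\min_{v\in\R^d}T(Y\cup\{v\})=(r-1)!^{\,d}.$$
\end{Th}

Theorem~\ref{T:depth} is a short application of the degree argument for the optimal colored Tverberg theorem \cite{BMZ,VrZ,MTW}. Most of the work goes into Theorem~\ref{T:main}. We remove one point and divide the rest into three colors, so that there are $(r-1)!^2$ partitions into colorful triangles. A winding number converts most of them, injectively, into Tverberg partitions. We then show that the most frequent failures are outweighed by Tverberg partitions of another kind.

Section~\ref{S:prelim} fixes conventions and Section~\ref{S:depth} proves Theorem~\ref{T:depth}. The injection is constructed in Section~\ref{S:apex}. Sections~\ref{S:sectors} and~\ref{S:schemes} identify the failures and their replacements, and Section~\ref{S:count} compares their numbers. Section~\ref{S:further} describes what remains open.

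\section{Preliminaries}\label{S:prelim}

Throughout, $k=r-1$ and $\R_+=[0,\infty)$. A common point of the hulls of the parts is called a \emph{center} of the partition. It has depth at least $r$. Being a Tverberg partition is a closed condition on $X$, so a small perturbation cannot increase $T(X)$.

A planar set is in \emph{general position} if no three of its points are collinear and no three lines spanned by disjoint pairs of its points are concurrent.

\begin{Def}\label{D:generic}
A \emph{line of $M$} is a line through two points of $M$, or a line through one point of $M$ parallel to some $u_i$. These one or two points \emph{define} the line. The set $M$ is \emph{generic} if no line of $M$ contains a further point of $M$, and no three lines of $M$ with disjoint defining sets are concurrent.
\end{Def}

In Theorem~\ref{T:main} we may perturb the $C_i$, so when bounding $T(X)$ from below we assume that $X$ is in general position.

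\section{Sets of minimal depth}\label{S:depth}

\begin{proof}[Proof of Theorem~\ref{T:depth}]
A point has depth at least $k+1$ exactly when it lies in the hull of every $dk$ points of $Y$. By Helly's theorem there are $k$-element sets $Y_0,\dots,Y_d\subset Y$ with $\bigcap_i\conv(Y\setminus Y_i)=\emptyset$. They cover $Y$, hence they partition it. By the Farkas lemma there are affine functions $x_0,\dots,x_d$ with sum $1$ such that $x_i\le0$ on $Y\setminus Y_i$. Write $\hat z=(x_0(z),\dots,x_d(z))$.

Choose $y_i\in Y_i$ and let $B$ have columns $\hat y_0,\dots,\hat y_d$. For large $c$ we have $B=cI-N$, where $N$ is nonnegative with column sums $c-1$. Thus $\det B>0$ and $B^{-1}$ is nonnegative. In particular the $x_i$ are barycentric coordinates, and the point $o$ with all $x_i(o)=1/(d+1)$ is interior to every simplex $y_0\cdots y_d$.

Take first $v=o$. If $z\ne o$, then $x_i(z)>x_i(o)$ for some $i$. The halfspace $x_i\ge x_i(z)$ then meets $Y\cup\{o\}$ only in points of $Y_i$. So $o$ is the only possible center. Each of the $k$ parts not containing $v$ needs a point of every $Y_i$, and this uses up $Y$. Hence $T(Y\cup\{o\})=k!^d$.

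For general $v$ we use Sarkaria's tensor construction \cite{Sa}. Let $w_1,\dots,w_k$ be a basis of $\R^k$ and put $w_r=-w_1-\dots-w_k$. Consider the simplicial complex whose facets are the graphs of the maps $\sigma:Y\to\{1,\dots,r\}$ that are injective on each $Y_i$. Order $Y$. Listing the values of $\sigma$ on $Y_i$, followed by the missing value, gives a permutation $\sigma_i$. Order the vertices of each facet as in $Y$ and give it the coefficient $\prod_i\sgn\sigma_i$. Each ridge lies in two facets with opposite coefficients, so this is a cycle.

Map the complex to $\R^{d+1}\otimes\R^k$ linearly on faces by $(y,j)\mapsto\hat y\otimes w_j$. A zero would give a point of depth at least $r$ for $Y$. Thus radial projection maps our cycle to a sphere of the same dimension.

Put $\xi_v=-\hat v\otimes w_r$. If the cone over the image of a facet $\sigma$ contains $\xi_v$, then there are nonnegative combinations $s_j$ of the vectors $\hat y$, $y\in\sigma^{-1}(j)$, with
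$$s_1=\dots=s_k=s_r+\hat v.$$
So adding $v$ to $\sigma^{-1}(r)$ gives a Tverberg partition.

For $v=o$ these facets are exactly the $k!^{d+1}$ maps that omit the value $r$, and $\xi_o$ is interior to each of their cones. The determinant of such a cone is a fixed sign, times $\prod_i\sgn\sigma_i$, times a product of positive determinants $\det B$. The degree is therefore $\pm k!^{d+1}$.

It follows that every generic vector lies in at least $k!^{d+1}$ cones. The cones are closed, so the same holds for each $\xi_v$. An unordered partition arises from at most $k!$ facets, which gives $T(Y\cup\{v\})\ge k!^d$.
\end{proof}

\section{From colorful triangles to Tverberg partitions}\label{S:apex}

In this section $X=Y\cup\{v\}$ is a planar set in general position and $Y=Y_1\sqcup Y_2\sqcup Y_3$, with $|Y_i|=k$. A \emph{colorful partition} $P$ of $Y$ consists of $k$ triangles $y_1y_2y_3$ with $y_i\in Y_i$. There are $k!^2$ of them.

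Let $\Pi$ be the intersection of the triangles of $P$, and suppose that it has interior points. Each edge of $\Pi$ lies on a side of one triangle. We call the opposite vertex of that triangle the \emph{apex} of the edge. A vertex of $\Pi$ is either a point of $Y$ or a \emph{crossing} of sides of two different triangles.

\begin{Def}\label{D:adm}
The partition $P$ is \emph{admissible} if all its triangles $y_1y_2y_3$ are counterclockwise and there is $p\in\inter\Pi$ with the following property. If $z$ is a crossing vertex of $\Pi$ and $c,f$ are the apexes of the edges at $z$, then $z\notin\conv(p,c,f)$.
\end{Def}

\begin{Prop}\label{P:apex}
There is an injection $\Psi$ from admissible partitions of $Y$ to Tverberg partitions of $X$. The partition $\Psi(P)$ arises from $P$ by adding the part $\{v\}$ and moving at most two points into it.
\end{Prop}

\begin{proof}
If $v\in\Pi$ we move no points. Otherwise let $z$ run counterclockwise around $\partial\Pi$, pausing at every vertex. While $z$ is on an edge, let $\varphi$ be its apex. During a pause, let $\varphi$ move linearly from the old apex to the new one.

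The segment $[p,\varphi]$ never contains $z$. On an edge, both $p$ and $\varphi$ are strictly on its inner side. A vertex $z\in Y$ is an extreme point of a triangle containing $p$ and $\varphi$. At a crossing we use Definition~\ref{D:adm}. Hence $\varphi-z$ has the winding number of $p-z$, which is one. Since $v\notin\Pi$, the vector $z-v$ has winding number zero.

So the angle $\theta$ from $z-v$ to $\varphi-z$ increases by $2\pi$ along the loop. Choose a moment at which $\theta\in2\pi\Z$ and immediately after which $\theta$ is larger. At this moment $z\in[v,\varphi]$. By general position, either $z$ is interior to an edge, or $z$ is a vertex and $\varphi$ is strictly between the two apexes. Move the apex, or the two apexes, into the part of $v$. The result $\Psi(P)$ has center $z$.

We can recover $P$ from $\Psi(P)$ unless $z$ is a crossing whose apexes $c,f$ have the same color. In that case the only other candidate is the partition $P'$ obtained by exchanging $c$ and $f$. If $P'$ is admissible too, the orientation condition shows that both polygons occupy the same angle at $z$. Then $\varphi$ traverses $[c,f]$ in opposite directions for $P$ and $P'$. As $\theta$ is monotone during a pause, it increases for at most one of them. Thus $\Psi(P)\ne\Psi(P')$.
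\end{proof}

\section{Sector colorings}\label{S:sectors}

From now on we are in the setting of Theorem~\ref{T:main}. Indices are taken modulo $3$, and $u_1,u_2,u_3$ are in counterclockwise order.

\subsection{Colors and pairs}
The three rays $z-\R_+u_i$ are the \emph{legs} at $z$. They divide the plane into three closed sectors. A point $x$ \emph{has color $i$ at $z$} if it lies in the sector containing $z+u_i$. Equivalently, $i$ maximizes $\langle x-z,u_i\rangle$, or
\begin{equation}\label{e:color}
z\in x+\cone(u_{i+1},u_{i+2}).
\end{equation}
A point on the $i$-th leg has both colors other than $i$. When $z$ moves in direction $-u_i$, points can only change to color $i$.

A \emph{pair of type $i$} is a pair $e=\{x,y\}$ whose points have been assigned the colors $i+1$ and $i+2$, respectively. We identify it with its segment and put
$$D_e(z)=\det(x-z,y-z).$$
We call $e$ \emph{positive} or \emph{negative} at $z$ according to the sign of this affine function.

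\begin{Lemma}\label{L:pairs}
Let $e\subset M$ be a pair of type $i$ whose points have their assigned colors at $z$ and are different from $z$.
\begin{enumerate}
\item If $D_e(z)=0$ then $z\in e$. If $D_e(z)<0$ then $z\in e+\R_+u_j$ for both $j\ne i$.
\item If a point of the pair lies on the $i$-th leg at $z$, then $D_e(z)>0$.
\item If $D_e(z)\le0$, then $D_e$ strictly increases in direction $u_i$ and strictly decreases in the directions $u_j$, $j\ne i$.
\item If three points of $M\setminus\{z\}$ have colors $1,2,3$ at $z$, then at least two of their three pairs are positive at $z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\alpha$ be the counterclockwise angle from $x-z$ to $y-z$. By genericity $0<\alpha\le4\pi/3$, and $D_e(z)$ has the sign of $\pi-\alpha$. If $\alpha>\pi$, the segment passes through the sector of color $i$ and meets both legs bounding it. This gives (1). In (2) we have $\alpha\le2\pi/3$, and in (4) the three angles add up to $2\pi$.

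For (3), let $u_i$ have argument $0$. If $\alpha\ge\pi$, the arguments of $x-z$ and $z-y$ lie in $[\pi/3,2\pi/3]$. By genericity the argument of $x-y$ lies in the interior of this interval. The derivative of $D_e$ in direction $u$ is $\det(u,x-y)$, and the claim follows.
\end{proof}

\subsection{The central coloring}
Let $o$ minimize the coercive convex function
$$z\mapsto\sum_{x\in M}\max_i\langle x-z,u_i\rangle.$$
Since $0$ is a subgradient, the points can be split fractionally among their colors at $o$ so that each color has total weight $t+1/3$. Hence every color is shared by some point with more than one color. By genericity there are two possibilities.
\begin{itemize}
\item[(I)] The point $o$ is a point $v\in M$, and there are $t$ other points in each open sector.
\item[(II)] After relabeling, a point $v$ lies on the first leg, a point $v'$ lies on the second, and the open sectors contain $t$, $t$ and $t-1$ points.
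\end{itemize}
In (II), a reflection exchanges $v$ with $v'$ and the index $1$ with $2$. It preserves the angles $\alpha$ above. So we may assume:
\begin{equation}\label{e:norm}
\parbox{0.8\textwidth}{if a pair of type $2$ in $M\setminus\{v,v'\}$ is negative at $o$, then so is a pair of type $1$ in $M\setminus\{v,v'\}$.}
\end{equation}

Give each point of $M\setminus\{v\}$ its color at $o$, choosing color $3$ for $v'$. Each color occurs $t$ times. Give $C_i$ color $i$. This colors $Y=X\setminus\{v\}$ with $k=K+t$ points of each color. Unless stated otherwise, a \emph{pair} is now one of the $3t^2$ two-colored pairs in $M\setminus\{v\}$.

Let $R$ be the set of $z$ at which all points of $M\setminus\{v\}$ have their assigned colors. It is a compact convex polygon with interior points. Let $z_i$ be the last point of $R$ on the ray $o+\R_+u_i$, and put
$$\Upsilon=[o,z_1]\cup[o,z_2]\cup[o,z_3].$$
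In (II) we have $z_3=o$. The tree $\Upsilon$ contains no point of $M\setminus\{v\}$.

\begin{Lemma}\label{L:ends}
At $z_i$ exactly two points of $M$ lie on legs, and these legs are different. Of the other points, $t-1$ have color $i$ and $t$ have each remaining color. A pair of type $i$ that is not positive at $z_i$ contains neither of the two points and is negative at $z_i$.
\end{Lemma}

\begin{proof}
In (I), and in (II) with $i=1$, the two points are $v$ and the point that is about to lose color $i$. In (II) with $i=2$ they are $v'$ and the point about to lose color $2$, while $v$ has color $3$. In (II) with $i=3$ they are $v$ and $v'$. This gives the counts. A pair of type $i$ can contain one of the two points only if $i=2$ and the point is $v'$. It is then positive by Lemma~\ref{L:pairs}(2). For the other pairs $D_e(z_i)\ne0$ by genericity.
\end{proof}

We call a pair of type $i$ \emph{good} if it is positive at $z_i$, and \emph{bad} otherwise.

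\subsection{Traces}
A colorful partition of $Y$ induces a partition of $M\setminus\{v\}$, its \emph{trace}. The \emph{level} of a set partition is the number of points minus the number of blocks. In a trace of level $\ell$ each color is missing from $2t-\ell$ blocks. So the number of colorful partitions with a given trace of level $\ell$ is
\begin{equation}\label{e:w}
W_\ell=\frac{K!^{\,3}}{(K-2t+\ell)!}.
\end{equation}

\begin{Example}
For $t=1$ there is one trace of level $0$, there are three of level $1$, and there is one of level $2$. Indeed $W_0+3W_1+W_2=(K+1)!^2$.
\end{Example}

\begin{Lemma}\label{L:adm}
Let $\e$ be sufficiently small. Suppose that all pairs contained in triangles of $P$ are positive at a common point of $R$. Then $P$ is admissible if its trace has level at most $1$, or if it has level $2$ and all pairs are good.
\end{Lemma}

\begin{proof}
For every set of pairs that are positive at a common point of $R$, fix such a point in $\inter R$. At these finitely many points, all of $Y$ lies in the open sectors of the assigned colors when $\e$ is small. Moreover, every two-colored pair of $Y$ that involves a point of some $C_i$ is positive there.

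Let $p$ be the point fixed for $P$. All triangles of $P$ are counterclockwise and contain $p$ in their interiors. Suppose that a crossing vertex $z$, with apexes $c,f$, lies in $\conv(p,c,f)$.

The side opposite $c$ misses the closed sector at $p$ containing $c$, and likewise for $f$. So $\conv(p,c,f)$ is not contained in the union of these sectors. Hence $c$ and $f$ have different colors and $\{c,f\}$ is not positive at $p$. In particular $c,f\in M$. Thus $z$ lies in a fixed bounded set, and each of the two sides through $z$ has an endpoint in $M$. The level is therefore at least $2$.

If it equals $2$, each of these sides has its other endpoint in some $C_i$. If $\{c,f\}$ is good, it is positive at one of our fixed points $p'$. Both sides are positive at $p$ and $p'$. Choose affine coordinates with origin $z$ in which the two sides lie on the axes and $p,p'$ lie in the open positive quadrant. Label the axes so that $c_1>0$ and $f_2>0$.

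By general position $z$ is not on the line $cf$. So $0\in\conv(p,c,f)$ implies that $c_2<0$, $f_1<0$ and $p\in\cone(-c,-f)$. This cone then contains the whole positive quadrant, and it misses the line $cf$. Thus $p$ and $p'$ are strictly on the same side of that line, a contradiction.
\end{proof}

\section{Replacement partitions}\label{S:schemes}

\subsection{Schemes}
We describe Tverberg partitions by treating the $C_i$ as points at infinity.

\begin{Def}
A \emph{scheme} is a partition of $M$ into blocks $B$, each equipped with a set of directions $U_B\subset\{u_1,u_2,u_3\}$, such that
\begin{enumerate}
\item $|B|+|U_B|\le3$ for each $B$, and $\sum_B(3-|B|-|U_B|)=2$;
\item the three directions are used equally often;
\item the sets $\conv B+\cone U_B$ have a common point.
\end{enumerate}
\end{Def}

By genericity the common point is relatively interior to all these sets. It is either a point of $M$ or a transversal intersection of two segments or rays. So for small $\e$ there is still a common point nearby if each occurrence of $u_i$ is replaced by a point of $C_i$.

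A scheme of level $\ell$ uses each direction $2t-\ell$ times. Choose distinct points for these occurrences and divide the unused points of the $C_i$ into colorful triangles. This gives $W_\ell$ Tverberg partitions of $X$. Different schemes give different partitions.

In the schemes below, every one-point block receives the two directions given by its color in \eqref{e:color}, unless we say otherwise. If the point lies on the $i$-th leg, then $u_i$ alone suffices and the point can \emph{release} its other direction.

\subsection{One pair}

\begin{Prop}\label{P:one}
For every bad pair $e$ there are at least two schemes whose only block of more than one point is $e$.
\end{Prop}

\begin{proof}
Let $e$ have type $i$. By Lemma~\ref{L:ends}, at $z_i$ there are points $x,x'$ outside the pair on two different legs, say with indices $a$ and $b$. The remaining points of $M$ outside the pair are equally divided among the colors. By Lemma~\ref{L:pairs}(1), $e$ meets two legs at $z_i$. We construct a scheme from each. Let $j$ be the index of such a leg.

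If $j\notin\{a,b\}$, give $x,x',e$ the directions $u_a,u_b,u_j$, respectively.

Otherwise we may assume $j=a$. Move $z$ from $z_i$ along this leg towards $x$. The point $x'$ acquires color $j$. If we give $x$ only $u_j$ and give $e$ no direction, the three directions are used equally often. Stop when $z$ reaches $e$, or reaches $x$, or when another point outside the pair reaches a leg at $z$.

In the first case we have a scheme. In the other two cases a point can release $u_j$, because colors can only change to $j$. Give this direction to $e$, which still meets the $j$-th leg at $z$.

In the resulting scheme either $U_e=\{u_j\}$, or $U_e$ is empty and the common point is where $e$ meets the $j$-th leg at $z_i$. So the two schemes are different.
\end{proof}

\subsection{Two pairs}
In this subsection all pairs are good. Put
$$\Upsilon_e=\{z\in\Upsilon: D_e(z)>0\}.$$
If $e$ has type $i$, this set is open in $\Upsilon$ and contains $z_i$. It is connected by Lemma~\ref{L:pairs}(3).

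Two pairs $e,e'$ form a \emph{conflict} if $\Upsilon_e\cap\Upsilon_{e'}=\emptyset$. Their types $i,j$ are then different. On the path $\Gamma=[z_i,o]\cup[o,z_j]$ there is a point where neither is positive. By Lemma~\ref{L:pairs}(4), the two pairs have no point of $M$ in common.

\begin{Prop}\label{P:two}
For each conflict $\{e,e'\}$ there is a scheme whose blocks of more than one point are exactly $e$ and $e'$. If conflicts exist, then for at least one of them there are two such schemes.
\end{Prop}

\begin{proof}
Let $e,e'$ have types $i,j$, and let $l$ be the third index. We color all of $M$ so that color $l$ occurs $t+1$ times, the others occur $t$ times, and the colors are correct along $\Gamma$. To do so, give $v$ color $l$, except in (II) with $l=1$. There we give $v$ color $3$ and recolor $v'$ with $1$. This does not affect $e$ or $e'$. Indeed, a pair of type $2$ containing $v'$ is positive at $o=z_3$, so it is in no conflict with a pair of type $3$.

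Let $S\supset\Gamma$ be the convex polygon on which this coloring is correct. The points outside the two pairs use each direction $2t-2$ times. By Lemma~\ref{L:pairs}(1), we get a scheme with common point $z\in S$ in each of the following situations.
\begin{itemize}
\item[(a)] $D_e(z)=D_{e'}(z)=0$.
\item[(b)] One of the two functions vanishes at $z$ and the other is negative. A point outside the two pairs can release a direction whose index is not the type of the negative pair. We give it to that pair.
\item[(c)] Both pairs are negative at $z$, and points outside them can release $u_i$ and $u_j$. We give $u_j$ to $e$ and $u_i$ to $e'$.
\end{itemize}

\emph{Step 1. There is a scheme of kind \textup{(a)}, or there are two of kind \textup{(b)}.}
Push each point of the segment $[z_i,z_j]$ in direction $-u_l$ as far as possible within $S$. This gives a continuous path $\Lambda$. At each point of $\Lambda$, some point of color $i$ or $j$ also has color $l$, and so can release $u_l$. Pushing increases $D_e$ and $D_{e'}$ by Lemma~\ref{L:pairs}(3). Hence $D_e>0$ at the start of $\Lambda$ and $D_{e'}>0$ at its end.

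Suppose that both are positive at some point of $\Lambda$. The image of $S$ under $(D_e,D_{e'})$ is convex. It meets all four closed quadrants, three of them along $\Gamma$. So it contains the origin, and (a) occurs.

Otherwise let $z$ be the first zero of $D_e$ on $\Lambda$. Then $D_{e'}(z)\le0$. Let $x$ be a point that can release $u_l$ at $z$. We claim that $x$ belongs to neither pair.

If $x$ belongs to $e'$, then $z\ne x$ and $z\in x+\R_+u_j$. Lemma~\ref{L:pairs}(2) gives $D_{e'}(z)>0$, a contradiction. If $x$ belongs to $e$, then $x$ has color $j$ and $z\in x+\R_+u_i$. As $D_e(z)=0$, this forces $z=x$. Then $z$ maximizes $\langle\,\cdot\,,u_j-u_i\rangle$ on $S$. This function strictly increases along $\Lambda$, so $z$ is the end of $\Lambda$, and again $D_{e'}(z)>0$.

This proves the claim. By genericity $D_{e'}(z)<0$, so (b) occurs. The last zero of $D_{e'}$ on $\Lambda$ gives a second scheme in the same way.

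\emph{Step 2. With one exception, there is a scheme of kind \textup{(b)} or \textup{(c)} on $\Gamma$.}
Suppose that $e'$ is positive at $o$. It is not positive at $z_i$. Let $z$ be the first zero of $D_{e'}$ on $[o,z_i]$, so that $D_e(z)\le0$. This segment lies on a ray $x+\R_+u_i$, where $x$ is $v$ or $v'$ and has color $l$. Thus $x$ can release $u_j$.

The point $x$ does not belong to $e$, by Lemma~\ref{L:pairs}(2). It does not belong to $e'$, since $D_{e'}$ would then have constant sign on the open ray. By genericity $D_e(z)<0$, and (b) occurs. The case in which $e$ is positive at $o$ is symmetric.

Otherwise both pairs are negative at $o$, by genericity. In (I) the point $v=o$ releases both directions, and (c) occurs. In (II) the types are $1$ and $2$, because pairs of type $3$ are positive at $z_3=o$. Then $v$ releases $u_2$ and $v'$ releases $u_1$. So (c) occurs unless $v'$ belongs to one of the pairs. This is the exception.

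\emph{Step 3.}
By Steps 1 and 2, every conflict has a scheme and every nonexceptional conflict has two. In an exceptional conflict the pair of type $2$ is negative at $o$, so it does not contain $v'$. By \eqref{e:norm}, some pair of type $1$ avoiding $v'$ is also negative at $o$. These two pairs are positive on different branches of $\Upsilon\setminus\{o\}$ only. They form a nonexceptional conflict.
\end{proof}

\section{Proof of the main theorem}\label{S:count}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose $\e$ small enough for Lemma~\ref{L:adm} and for all schemes on $M$. This choice does not depend on $K$.

A trace of level $\ell$ is determined by a spanning forest of its blocks, which consists of $\ell$ pairs. So there are at most $(3t^2)^\ell/\ell!$ such traces. By \eqref{e:w},
$$W_{\ell+1}/W_\ell\le1/(K-2t)\le1/(8t^6).$$
For $h=1,2$ the number of colorful partitions of level greater than $h$ is therefore at most
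\begin{equation}\label{e:tail}
W_h\sum_{\ell>h}\frac{(3t^2)^\ell}{\ell!\,(8t^6)^{\ell-h}}
\le W_h\cdot\frac9{16}\sum_{s\ge0}8^{-s}<W_h.
\end{equation}

If the part of $v$ in $\Psi(P)$ contains no other point of $M$, then $\Psi(P)$ and $P$ induce the same partition of $M\setminus\{v\}$. In all the schemes of Section~\ref{S:schemes}, $\{v\}$ is a block. So if we discard all $P$ with a given trace, we may add the partitions coming from the schemes with that trace without counting anything twice.

\emph{Case 1: there are $n\ge1$ bad pairs.}
Discard the colorful partitions of level greater than $1$, and those of level $1$ containing a bad pair. The rest are admissible by Lemma~\ref{L:adm}. Propositions~\ref{P:apex} and~\ref{P:one}, together with \eqref{e:tail}, give
$$T(X)>k!^2-W_1-nW_1+2nW_1\ge k!^2.$$

\emph{Case 2: all pairs are good and there are $n\ge1$ conflicts.}
Discard the colorful partitions of level greater than $2$, and those of level $2$ whose trace consists of a conflict and one-point blocks. Finitely many pairwise intersecting connected subsets of a tree have a common point. So the remaining partitions are admissible by Lemma~\ref{L:adm}. Propositions~\ref{P:apex} and~\ref{P:two}, together with \eqref{e:tail}, give
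$$T(X)>k!^2-W_2-nW_2+(n+1)W_2=k!^2.$$

\emph{Case 3: all pairs are good and there are no conflicts.}
All pairs are positive at a common point of $\Upsilon$. Hence all two-colored pairs of $Y$ are positive at one of the points $p\in\inter R$ fixed in Lemma~\ref{L:adm}. Seen from $p$, the points of any two colors span an angle smaller than $\pi$. Their hull therefore misses the closed sector of the third color.

The three hulls have no common point, so no point has depth at least $r$ with respect to $Y$. Theorem~\ref{T:depth} gives $T(X)\ge k!^2$.

The case that occurs depends only on $M$, and Case 3 does not use the general position of $X$. Since the inequality is strict in Cases 1 and 2, the assertion on equality follows as well.
\end{proof}

\section{Further work}\label{S:further}

Theorem~\ref{T:main} excludes one natural source of planar counterexamples, namely a complicated set placed inside three large clusters. Its limitations are that $\e$ depends on $M$ and that $K$ is large compared with $t$.

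The condition $K\ge10t^6$ is needed only because we discard all traces beyond level two. It could be removed if, for every $\ell$, the number of schemes of level $\ell$ were at least the number of traces of level $\ell$. For $\ell=2t$ the schemes are the Tverberg partitions of $M$ and there are $t!^2$ traces. So the last of these inequalities is Sierksma's conjecture in the plane, which we leave open. We also do not know whether Theorem~\ref{T:main} has an analog with $d+1$ clusters in $\R^d$.

\end{document}
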